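# Undefined width without superdecomposable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler proved in 1984 that, over a countable ring, a definable category of modules contains a superdecomposable pure-injective module exactly when its lattice of pp formulas has no width. We show in ZFC that countability cannot be dropped. The counterexample is a definable category of modules over an 11-dimensional algebra. We also show that, for the category of all modules over a countably generated algebra, Ziegler's equivalence holds over every field.

## 1. Introduction

A nonzero module is *superdecomposable* if it has no indecomposable direct summand. A *definable category* of modules is one closed under products, direct limits and pure submodules.

**Ziegler's theorem** [13, 7.1]. *If a definable category $\mathcal D$ contains a superdecomposable pure-injective module, then the lattice of pp formulas for $\mathcal D$ has no width. The converse holds if the ring, or just this lattice, is countable.*

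The converse in the uncountable case has remained open. Harland and Prest record the problem in this form immediately after [7, Theorem 2.9].

For the category of all modules, the converse is known for von Neumann regular rings (Trlifaj), serial rings (Puninski) and Prüfer domains (Gregory); see [6, Introduction]. Even for finite-dimensional algebras, results deduced from width assume a countable field [7, 8, 11]. Puninski removed this assumption for certain string algebras by an explicit construction [10].

We answer the question for definable categories negatively. Put $\mathfrak c=2^{\aleph_0}$.

**Theorem A.** *Let $k$ be any field of cardinality $\mathfrak c^+$, and let $R$ be the path algebra over $k$ of the quiver $\bullet\rightrightarrows\bullet\rightrightarrows\bullet$. There is a definable category $\mathcal D$ of $R$-modules whose lattice of pp formulas has no width, but in which every nonzero pure-injective module has an indecomposable direct summand.*

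For such algebras, a counterexample must be a proper subcategory.

**Theorem B.** *Let $R$ be a countably generated algebra over an arbitrary field. There is a superdecomposable pure-injective $R$-module if and only if the lattice of pp formulas over $R$ has no width.*

For example, by [7], every tubular algebra over $\mathbb C$ has a superdecomposable pure-injective module. We do not decide whether the converse holds for the category of *all* modules over an *arbitrary* ring.

**Method.** Chakir and Pouzet [2, Chapter 3] study descending chains $(B_n)$ in a modular algebraic lattice through a dichotomy. A *separating* chain yields an infinite independent set. For a *non-separating* chain, a compact element $V$ satisfies $V+B_n\supseteq B_0$ for all $n$, after passing to a tail. Modularity then copies the chain into $V$ as $(V\cap B_n)$.

Our construction resembles the non-separating case, whose name we borrow. Given a suitable chain, we freely adjoin a compact element $V$ that makes it non-separating. We arrange that the copied chain is coinitial in $V$ modulo prescribed elements $A_n$. Then $V$ is uniform in every quotient that kills the $A_n$ and keeps the chain strictly decreasing. A version of Shelah's strong black box predicts such a chain for every potential superdecomposable quotient.

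## 2. A lattice criterion

For a module $M$, let $L(M)$ be its lattice of pp-definable subgroups.

A modular lattice has *no width* exactly when there is a nonempty family of nontrivial intervals with the following property: each member contains elements $C,D$ such that $[C,C+D]$ and $[D,C+D]$ are again members. Such a family can be taken countable. Having no width is self-dual, because $[C,C+D]\cong[C\cap D,D]$.

Let $I$ be an ideal of a modular lattice. An element $U\notin I$ is **$I$-uniform** if, for all $C,D\le U$ outside $I$, there is $J\in I$ with
$$(C+J)\cap(D+J)\notin I.$$
By modularity, $J$ may be replaced by $J\cap U$.

**Fact 2.1.** *Let $M$ be a left module over a $k$-algebra, and let $\mathcal D$ be the definable category generated by the right module $\operatorname{Hom}_k(M,k)$. The lattice of pp formulas for $\mathcal D$ is $L(M)^{\rm op}$. Moreover, $\mathcal D$ contains a superdecomposable pure-injective module if and only if $L(M)$ has a proper ideal $I$ with no $I$-uniform element.*

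The first assertion is elementary duality [9, §1.3]. Under this duality, the pp-types of nonzero elements of modules in $\mathcal D$ correspond to the proper ideals $I$ of $L(M)$. Formulas that are *large* in a type correspond to $I$-uniform elements. The second assertion is therefore Ziegler's criterion: the hull of a pp-type has an indecomposable summand exactly when some formula is large in that type [13, 7.6], [9, §7.3].

## 3. Making a chain non-separating

In Sections 3–7, $\lambda=\mathfrak c^+$ and $k$ is a field of cardinality $\lambda$.

A *linear structure* is a $k$-vector space $X$ with named subspaces of its finite powers. Linear maps are named by their graphs. "Definable" means pp-definable without parameters. Write $L(X)$ for the lattice of definable subspaces of $X$.

An *extension* of $X$ is a linear structure in a larger language that satisfies exactly the same inclusions between old pp formulas. We identify an old definable subspace with the subspace defined by the same formula in the extension. By compactness, every chain of extensions has a common extension in the union of the languages.

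For a linear relation $\rho\le X^r\times X^q$, put
$$\rho(Y)=\{z:(y,z)\in\rho\text{ for some }y\in Y\}.$$
This operation preserves sums of subspaces of $\operatorname{dom}\rho$. The next lemma applies equally to structures with several sorts.

**Lemma 3.1.** *Let $\pi$ be a definable relation and $K\le\operatorname{dom}\pi$ a definable subspace. Let $I$ be an ideal of definable subspaces of the target, with $\pi(0)\in I$. Put $I'=\{H\le K:\pi(H)\in I\}$. If $U\le K$ is $I'$-uniform, then $\pi(U)$ is $I$-uniform.*

*Proof.* Let $C,D\le\pi(U)$ lie outside $I$. The subspace $C'=U\cap\pi^{-1}(C)$ satisfies $C\le\pi(C')\le C+\pi(0)$, so $C'\notin I'$. Define $D'$ similarly. Choose $J'\in I'$ with $(C'+J')\cap(D'+J')\notin I'$. Applying $\pi$ gives $(C+J)\cap(D+J)\notin I$ for $J=\pi(J')$. ∎

A **cut** is a family of definable subspaces
$$A_0\le A_1\le\cdots\le\cdots<B_1<B_0\le X$$
in which the $B_n$ decrease strictly.

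A subspace $K\le X^r=k^r\otimes X$ is **linear on $[A,B]$** if
$$(K+A^r)\cap B^r=A^r+\Lambda\otimes B\qquad\text{for some }\Lambda\le k^r.$$
It is then linear on every subinterval, with the same $\Lambda$. For $r=1$, linearity says that $K\cap B\le A$ or $B\le K+A$.

**Lemma 3.2.** *Given a cut, there is an extension by one subspace $V\le X$ such that, for all $n$:*

1. *$A_n\le V$ and $V+B_n=B_0$.*
2. *If $K\le X^r$ is old and $K\cap B_n^r\le A_n^r$, then $K\cap V^r\le A_n^r$.*

*Proof.* Choose an elementary extension $Y$ of $X$ containing an element $y\in\bigcap B_n\setminus\bigcup A_n$. Put
$$X_0=Y,\qquad X_{j+1}=B_0(X_j)\otimes_kY,\qquad X'=\bigoplus_{j\ge0} X_j.$$
Here $B_0(X_j)$ serves only as a multiplicity space. Thus $X'$ is a direct sum of copies of $Y$, and satisfies the same inclusions as $X$.

Define a linear map $f:B_0(X')\to X'$ by $f(b)=b\otimes y$ for $b\in B_0(X_j)$. Its image lies in every $B_n$. In $X'$, set
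$$V=\bigcup_n A_n+(1+f)B_0.$$
This satisfies (1).

For (2), let $v=a+b+f(b)\in K$, where $a\in A_m^r$, $m\ge n$ and $b\in B_0^r$. Suppose $b\ne0$, and let $b_j$ be its nonzero component of highest degree. Old definable subspaces are graded, so
$$a_{j+1}+b_j\otimes y\in K\cap B_n^r\le A_n^r.$$
Hence $b_j\otimes y\in A_m^r$, contradicting $y\notin A_m$. So $b=0$, and $v=a\in K\cap B_n^r\le A_n^r$. ∎

Write $V^{(n)}=V\cap B_n$. Modularity gives
$$V^{(n)}+B_{n+1}=B_n.\tag{3.1}$$

Every definable subspace of $X^q$ in the extension has the form $K=\rho(V^r)$ with $\rho$ old. To see this, introduce a new variable for each occurrence of $V$ in a defining formula. The next lemma lets us reduce $r$.

**Lemma 3.3.** *Let $K=\rho(V^r)$, where $r\ge1$, $\rho$ is old, and $\operatorname{dom}\rho$ is linear on $[A_n,B_n]$. Replace $\rho$ by $\rho+(A_n^r\times0)$, which changes neither $K$ nor the range of $\rho$. Then one of the following holds.*

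1. *$K=\rho(A_n^r)$, so $K$ is old.*
2. *After a change of coordinates in $\mathrm{GL}_r(k)$, we have $B_n\times0^{r-1}\le\operatorname{dom}\rho$. For every $m\ge n$, the old relation $h=\{(b,z):((b,0,\dots,0),z)\in\rho\}$ satisfies*
$$h(A_m)\le K,\qquad K+h(B_m)=\rho(B_0\times V^{r-1}).\tag{3.2}$$

*Proof.* We now have $\operatorname{dom}\rho\cap B_n^r=A_n^r+\Lambda\otimes B_n$. If $\Lambda=0$, Lemma 3.2(2) gives the first alternative. Otherwise, move a nonzero vector of $\Lambda$ to the first basis vector. Then (3.2) follows from $A_m\le V$, from $V+B_m=B_0$, and from $B_m\times0^{r-1}\le\operatorname{dom}\rho$. ∎

## 4. The black box

This section adapts Shelah's strong black box [4, Chapter XIII], [5]. We give a full proof of the form we need.

Fix symbols $s_i$ for linear operators, where $i<\lambda$. Fix also a unary predicate symbol $V_p$ for every strictly increasing $p:\omega\to\lambda$. There are $\lambda^{\aleph_0}=\lambda$ symbols.

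A **step** is a pair $(\pi,t)$, where $\pi$ is a pp formula in two free variables and $t\in\{s_i,1+s_i\}$ for some $i$. Enumerate the steps by ordinals $\xi<\lambda$, listing each one unboundedly often. Write $i(\xi)$ for the index $i$ belonging to step $\xi$.

A set $S$ of symbols is **closed** if, whenever $V_p\in S$, it contains all symbols occurring in the steps $p(0),p(1),\dots$. The closure $\operatorname{cl}(G)$ of a countable set $G$ is countable. We also apply $\operatorname{cl}$ to a formula or step, meaning the closure of its symbols. A step $(\pi,t)$ with index $i$ is **fresh** if $s_i\notin\operatorname{cl}(\pi)$. Put
$$\operatorname{supp}(\xi)=\{i:s_i\in\operatorname{cl}(\xi)\}\cup\{\sup q:V_q\in\operatorname{cl}(\xi)\}.$$

Fix injections $e_\xi:\xi\to\mathfrak c$ for $\xi<\lambda$. Call $N\subseteq\lambda$ a **hull** if, for every $\xi\in N$,
$$\operatorname{supp}(\xi)\subseteq N,\qquad\text{and}\qquad \zeta\in N\iff e_\xi(\zeta)\in N\quad\text{for all }\zeta<\xi.$$
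Every finite set generates a countable hull. Two hulls having the same intersection with $\mathfrak c$ agree below each of their common elements.

Let $N_n(p)$ be the hull generated by $p(0),\dots,p(n)$, and let $N(p)=\bigcup_nN_n(p)$. Let $\chi_n(p)$ record the set $N_n(p)\cap\mathfrak c$ and the isomorphism type of
$$\bigl(N_n(p);\ <,\ N_0(p),\dots,N_{n-1}(p),\ p(0),\dots,p(n)\bigr).$$
There are at most $\mathfrak c$ possible sequences $\chi(p)=(\chi_n(p))_n$. If $\chi(p)=\chi(q)$, the order isomorphisms $N_n(p)\to N_n(q)$ cohere. Their union sends each $p(n)$ to $q(n)$. Hence
$$\chi(p)=\chi(q)\ \text{ and }\ N(p)=N(q)\quad\Longrightarrow\quad p=q.\tag{4.1}$$

Partition the ordinals below $\lambda$ of cofinality $\omega$ into stationary sets $E_\chi$, one for each possible $\chi$. Call $p$ **selected** if all its steps are fresh and, with $\delta=\sup p$,
$$i(p(n+1))>p(n)\text{ for all }n,\qquad N(p)\subseteq\delta,\qquad\delta\in E_{\chi(p)}.$$
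In that case the indices $i(p(n))$ belong to $N(p)$ and converge to $\delta$.

**Lemma 4.1.** *If $p\ne q$ are selected and $\sup q\le\sup p$, then $s_{i(p(n))}\notin\operatorname{cl}(V_q)$ for all large $n$.*

*Proof.* If $s_i\in\operatorname{cl}(V_q)$, then $i\in N(q)$. So it suffices to show that $N(p)\cap N(q)$ is bounded in $\sup p$. This is clear if $\sup q<\sup p$.

If the suprema agree, then $\chi(p)=\chi(q)$, so the two hulls have the same intersection with $\mathfrak c$. An unbounded intersection would give $N(p)=N(q)$, contradicting (4.1). ∎

**Lemma 4.2.** *Let $\mathcal T$ be a nonempty tree of finite sequences of ordinals coding fresh steps. Suppose that, for every $\beta<\lambda$, every node can be extended by some $\xi$ with $\xi>\beta$ and $i(\xi)>\beta$. Then $\mathcal T$ has a selected branch.*

*Proof.* Consider the following game. In round $n$, player I plays $\beta_n<\lambda$. Player II extends the current node by an ordinal $p(n)$ such that both $p(n)$ and $i(p(n))$ exceed $\beta_n$ and all earlier $p(m)$. Player II wins the game $G_\chi$ if $\chi(p)=\chi$. This is a closed condition, so $G_\chi$ is determined by the Gale–Stewart theorem.

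Suppose I had a winning strategy in every $G_\chi$. Since $\mathfrak c<\lambda$ and $\lambda$ is regular, II could answer above the moves of all these strategies simultaneously. The resulting branch $p$ would defeat the strategy for $\chi(p)$. So II has a winning strategy in some $G_\chi$.

For club many $\delta<\lambda$, every finite sequence of moves by I below $\delta$ produces answers whose hull is contained in $\delta$. Choose such a $\delta\in E_\chi$, and let I play a sequence cofinal in $\delta$. The resulting branch is selected. ∎

## 5. The construction

Start with the free associative algebra
$$X=k\langle s_i:i<\lambda\rangle,$$
on which each $s_i$ acts by left multiplication. Well-order the selected sequences so that their suprema are nondecreasing, and treat them in that order.

At stage $p$, write $(\pi_n,t_n)$ for step $p(n)$. Call $p$ **active** if the following hold:

- These steps use only symbols already interpreted.
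- Every $\pi_n$ has domain $X$.
- The subspaces $A_n=\pi_n(0)$ and $B_n=\pi_n(t_nX)$ form a cut.

If $p$ is active, adjoin $V_p$ for this cut by Lemma 3.2. Otherwise do nothing. Take common extensions at limits and at the end. At every stage, the set of interpreted symbols is closed.

For an active $p$, call $K\le V_p$ **small** if $K\le A_n$ for some $n$. Call it **big** if $V_p^{(n)}\le K+A_n$ for some $n$. Either inclusion persists as $n$ increases. Adding a small subspace to $K$ affects neither property.

**Proposition 5.1.** *The following hold at every stage.*

**(T)** *Let $S$ be a closed set of interpreted symbols, and let $s_i\notin S$. Put $T=tX$, where $t\in\{s_i,1+s_i\}$. Every subspace of $T^q$ definable from $S$ and the unary predicate $T$ has the form $\Lambda\otimes T$ with $\Lambda\le k^q$.*

**(U)** *Every definable subspace of an interpreted $V_p$ is small or big.*

*Proof.* **The initial stage.** Only (T) needs proof. The algebra automorphism sending $s_i$ to $1+s_i$ and fixing the other generators reduces us to $t=s_i$. We have
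$$X=\bigoplus_u u(k\oplus T),$$
where $u$ ranges over the words not containing $s_i$. Any $g\in\operatorname{End}_k(T)$ extends to $X$ by $u\mapsto0$ and $uw\mapsto u\,g(w)$ for $w\in T$. This extension preserves $T$ and commutes with all $s_j$ for $j\ne i$. So the subspaces in question are $\operatorname{End}_k(T)$-invariant, and have the required form.

Both assertions pass to limit stages, because formulas are finite. Suppose they hold just before we adjoin $V=V_p$, with cut $(A_n,B_n)$.

**Step 1: two properties of the cut.**

**(G1)** For every finite set $G$ of old symbols and all large $n$, every subspace definable from $\operatorname{cl}(G)$ is linear on $[A_n,B_n]$.

**(G2)** Every $[A_n,B_n]$ contains old subspaces $C,D\ne A_n$ with $C\cap D=A_n$.

By Lemma 4.1 and freshness, $s_{i(p(n))}$ lies outside the closed set $\operatorname{cl}(G)\cup\operatorname{cl}(\pi_n)$ for all large $n$. The relation $\pi_n$ induces a linear surjection $t_nX\to B_n/A_n$. Let $K\le X^r$ be definable from $\operatorname{cl}(G)$. By (T), the inverse image of $((K+A_n^r)\cap B_n^r)/A_n^r$ has the form $\Lambda\otimes t_nX$. This proves (G1).

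For every $n$, (T) applied to $\operatorname{cl}(\pi_n)$ shows that the kernel of this surjection is $0$ or $t_nX$. It is $0$, because $A_n\ne B_n$. So $C=\pi_n(t_ns_0X)$ and $D=\pi_n(t_ns_1X)$ satisfy (G2).

By (G1), Lemma 3.3 applies to every old relation.

**Step 2: (T) is preserved.** We may assume $V\in S$. Write the given subspace as $K=\rho(V^r)$, where $\rho$ is definable from $S\setminus\{V\}$ and $T$, and has range in $T^q$. Choose $r$ least. If $r=0$, the induction hypothesis applies.

Suppose $r>0$. All $A_m$ and $B_m$ are definable from the closed set $S\setminus\{V\}$. By minimality, the second alternative of Lemma 3.3 holds. By the induction hypothesis, each $h(B_m)$ has the form $\Lambda_m\otimes T$. This decreasing sequence therefore stabilizes.

Put $H=h^{-1}(0)$. Choose $m$ so large that $h(B_m)=h(B_{m+1})$ and $H$ is linear on $[A_m,B_m]$. Then
$$B_m=B_{m+1}+(H\cap B_m),$$
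so $H\cap B_m\not\le A_m$. Linearity gives $B_m\le H+A_m$, and hence $h(B_m)=h(A_m)\le K$. By (3.2), $K=\rho(B_0\times V^{r-1})$, contradicting the minimality of $r$.

**Step 3: (U) holds for $V$.** Write $K=V\cap\rho(V^r)$ with $\rho\le X^{r+1}$ old, and use induction on $r$. Choose $n$ such that $\rho$ is linear on $[A_n,B_n]$, with associated space $\Lambda\le k^{r+1}$.

Replacing $\rho$ by $\rho+A_n^{r+1}$ replaces $K$ by $K+A_n$. So we may assume that
$$\rho\cap B_n^{r+1}=A_n^{r+1}+\Lambda\otimes B_n.$$

If $\Lambda=0$, then $K$ is small by Lemma 3.2(2). If some vector of $\Lambda$ has nonzero last coordinate, then $V^{(n)}\le K$, so $K$ is big.

In the remaining case, a change of the first $r$ coordinates gives $B_n\times0^r\le\rho$. Then $\rho(V^r)=\rho(B_0\times V^{r-1})$, and induction applies.

**Step 4: (U) is preserved for an earlier predicate $W$.** Let $(A'_j,B'_j)$ be the cut of $W$. In this step, "small" and "big" refer to $W$.

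Write $K=\rho(V^r)$ with $\rho$ old and with range in $W$. Use induction on $r$. Old subspaces satisfy (U), so we may assume the second alternative of Lemma 3.3. By (G1), choose $m\ge n$ such that everything definable from $\operatorname{cl}(\rho)\cup\operatorname{cl}(W)$ is linear on $[A_m,B_m]$.

If $h(A_m)$ is big, so is $K$. Otherwise $h(A_m)\le A'_j$ for all $j\ge j_0$, for some $j_0$. For these $j$, linearity gives
$$B_m\cap h^{-1}(A'_j)\in\{A_m,B_m\}.$$
If this intersection is $B_m$ for some $j\ge j_0$, then $h(B_m)$ is small. By (3.2) and induction, $K$ is then small or big.

Suppose instead that the intersection is always $A_m$. Then $h$ induces an injection $B_m/A_m\to W/A'_j$ for every $j\ge j_0$. Take $C,D\in[A_m,B_m]$ as in (G2). The old subspaces $h(C)$ and $h(D)$ are not small, so they are big. For large $j$ we obtain
$$W^{(j)}\le(h(C)+A'_j)\cap(h(D)+A'_j)=A'_j.$$
This contradicts (3.1), because $A'_j\le B'_{j+1}<B'_j$. ∎

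## 6. Uniform elements exist modulo every ideal

From now on, $X$ is the final structure.

**Theorem 6.1.** *For every ideal $I$ of $L(X)$ and every $C_0\in L(X)\setminus I$, there is an $I$-uniform element below $C_0$.*

*Proof.* Suppose there is none. We begin with an observation.

**(∗)** Let $V=V_p$ with $p$ active. Let $g$ be a definable relation such that $V^{(n)}\le\operatorname{dom}g$, $g(V^{(n)})\le C_0$, and $g(A_m)\in I$ for all $m$. Then $g(V^{(m)})\in I$ for some $m\ge n$.

Otherwise the ideal $I'=\{H\le V^{(n)}:g(H)\in I\}$ contains every small subspace and no $V^{(m)}$. By (U), $V^{(n)}$ is $I'$-uniform. Lemma 3.1 then contradicts our assumption.

**Claim.** *If $C\le C_0$ and $C\notin I$, there is a definable relation $\pi$ with domain $X$ such that $\pi(0)\in I$, $\pi(X)\le C$ and $\pi(X)\notin I$.*

Call a definable $K\le X^q$ *visible* if some definable relation $\pi$ satisfies
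$$K\le\operatorname{dom}\pi,\qquad\pi(0)\in I,\qquad\pi(K)\le C,\qquad\pi(K)\notin I.$$
The subspace $C$ is visible. We must show that $X$ is visible.

Suppose first that some visible $K$ is definable from the $s_i$ alone. Over the free algebra, submodules of free modules are free [3]. So kernels of matrices are finitely generated, and in the initial structure $K$ is a finitely generated right submodule of $X^q$. Thus
$$K=a_1X+\dots+a_lX$$
for definable maps $a_j:X\to X^q$. This identity persists in extensions. Some $\pi(a_jX)$ lies outside $I$, so $X$ is visible.

We show that the other case cannot occur. Take the first predicate $V$ whose introduction makes some visible subspace definable. Among these subspaces, choose $K=\rho(V^r)$ with $\rho$ old and $r$ least. Let $\pi$ witness visibility.

No old subspace is visible. Hence $r\ge1$, the second alternative of Lemma 3.3 holds, and $\pi h(A_m)\in I$ for every $m$. By (∗) applied to $\pi h$, there is $m\ge n$ with $\pi h(V^{(m)})\in I$. Put
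$$K'=\operatorname{dom}\rho\cap(B_0\times V^{r-1})=(\operatorname{dom}\rho\cap V^r)+(B_m\times0^{r-1}).$$
Define a relation $\pi'$ on $K'$ by
$$\pi'(w)=\pi\rho\bigl((w+(B_m\times0^{r-1}))\cap V^r\bigr).$$
It is definable and has domain $K'$. Moreover, $\pi'(0)=\pi h(V^{(m)})\in I$ and $\pi'(K')=\pi(K)$. So $K'$ is visible. But $K'$ is the image of $V^{r-1}$ under an old relation, contradicting minimality. This proves the claim.

Now consider finite sequences of ordinals coding fresh steps $(\pi_n,t_n)$ in the language of $X$, with $\operatorname{dom}\pi_n=X$. Put $A_n=\pi_n(0)$ and $B_n=\pi_n(t_nX)$. Let $\mathcal T$ consist of the sequences that satisfy, wherever the terms are defined,
$$A_n\in I,\qquad B_n\notin I,\qquad B_0\le C_0,\qquad A_n\le A_{n+1},\qquad B_{n+1}\le B_n,$$
and
$$B_n\not\le B_{n+1}+J\quad\text{for every }J\in I.\tag{6.1}$$

We check the hypothesis of Lemma 4.2. Suppose a node ends with $(A_n,B_n)$. Since $B_n$ is not $I$-uniform, there are $C,D\le B_n$ outside $I$ with $(C+J)\cap(D+J)\in I$ for all $J\in I$. In particular, $B_n\not\le C+J$ for all $J\in I$.

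Take $\pi$ from the claim for $C$, and replace it by $\pi+(0\times A_n)$. At the empty node, simply take $\pi$ from the claim for $C_0$. There are arbitrarily large $i$ with $s_i\notin\operatorname{cl}(\pi)$. Since
$$s_iX+(1+s_i)X=X,$$
one of the two choices $t\in\{s_i,1+s_i\}$ gives $\pi(tX)\notin I$. The step $(\pi,t)$ extends the node, and it has arbitrarily large codes.

So $\mathcal T$ has a selected branch $p$. Every $V_q$ occurring in its steps satisfies $\sup q\in N(p)\subseteq\sup p$, and was therefore introduced before stage $p$. Hence $p$ is active.

All its $A_m$ belong to $I$. By (3.1) and (6.1), no $V_p^{(m)}$ belongs to $I$. This contradicts (∗) with $g$ the identity. ∎

## 7. Proof of Theorem A

We encode $X$ in a representation of a finite quiver, using eigenvalues to name the predicates.

There are at most $\lambda=|k|$ definable subspaces of $X^2$. List them as $(P_c)_{c\in k}$, with $X^2$ occurring infinitely often. Put $Z=\bigoplus_{c\in k}P_c$. Let $\theta:Z\to Z$ act on $P_c$ as the scalar $c$. Let $u=(u_1,u_2):Z\to X^2$ be the sum of the inclusions. Define $M$ to be the representation
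$$Z\ \overset{1,\ \theta}{\rightrightarrows}\ Z\ \overset{u_1,\ u_2}{\rightrightarrows}\ X.$$
Pp-definability in $M$ is the same as pp-definability in the two-sorted linear structure $(Z,X,\theta,u)$.

For finite $F\subseteq k$, put $Z_F=\bigoplus_{c\in F}P_c$ and $Z^F=\bigoplus_{c\notin F}P_c$. These are the kernel and image of $\prod_{c\in F}(\theta-c)$, so they are definable. Also, $Z_F$ embeds definably in $X^{2|F|}$.

Call a subspace of $Z$ **open** if it is the kernel of a definable linear map from $Z$ to a finite power of $X$. Finite intersections of open subspaces are open.

**Lemma 7.1.**

1. *The subspaces of $X^r$ definable in $M$ are exactly those definable in $X$.*
2. *Every definable subspace of $Z$ is contained in some $Z_F$ or contains an open subspace.*

*Proof.* Each $P_c\le X^2$ equals $u(\ker(\theta-c))$. So all predicates of $X$ are definable in $M$.

Conversely, consider a pp formula, and let $z=(z_1,\dots,z_m)$ be its variables of sort $Z$. Its equations consist of a system $A(\theta)z=0$, where $A$ is a matrix over $k[x]$, and $k$-linear equations in the $X$-variables and the coordinates of the $u(\theta^jz_i)$.

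Choose a polynomial matrix $B$ whose columns form a basis of $\ker A$ over $k(x)$. Choose a finite $F\subseteq k$ such that, for $c\notin F$, we have $\ker A(c)=\operatorname{im}B(c)$ and no nonzero entry of $B$ vanishes at $c$. The solutions of $A(\theta)z=0$ are then exactly
$$z=z'+B(\theta)w,$$
where $z'$ is a solution in $Z_F^m$ and $w$ is an arbitrary tuple from $Z^F$.

For some $d$, the remaining equations involve each $w_i$ only through
$$\tau(w_i)=(u(\theta^jw_i))_{j<d}.$$
The map $\tau:Z^F\to X^{2d}$ is onto, by the Vandermonde determinant and the infinitely many summands $P_c=X^2$.

If all free variables have sort $X$, we can therefore replace the $\tau(w_i)$ by unconstrained $X$-variables, and replace $z'$ by its components in the $P_c$ for $c\in F$. This proves (1).

For (2), suppose the formula defines $K\le Z$ with free variable $z_1$. If the first row of $B$ is zero, then $K\le Z_F$. Otherwise let $b$ be a nonzero entry of that row. Setting $z'$, the $X$-variables and the other coordinates of $w$ to zero gives
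$$b(\theta)(\ker\tau)\le K.$$
The operator $b(\theta)$ is invertible on $Z^F$. So $b(\theta)(\ker\tau)$ is the kernel of the definable map
$$Z_F\oplus Z^F\to Z_F\times X^{2d},\qquad(y,y')\mapsto(y,\tau(b(\theta)^{-1}y')),$$
and is open. ∎

**The lattice $L(M)$ has no width.** By Lemma 7.1, $L(X)$ is an interval of $L(M)$. The operators $s_0,s_1$ remain injective, and $C=s_0X$ and $D=s_1X$ satisfy $C\cap D=0$. So both $[C,C+D]$ and $[D,C+D]$ are isomorphic to $L(X)$. The intervals isomorphic to $L(X)$ form a family as in Section 2.

**Every proper ideal $I$ of $L(M)$ has a uniform element.** Suppose not. Call a definable subspace $K$ of a product of sorts *detected* if there is a definable relation $\pi$ into $M$ with $K\le\operatorname{dom}\pi$, $\pi(0)\in I$ and $\pi(K)\notin I$.

By Theorem 6.1, Lemma 7.1(1) and Lemma 3.1, no subspace of $X$ is detected. If $\pi$ detects $K$ and $\varphi$ is a definable linear map on $K$, then either $\pi$ detects $\ker\varphi$, or $\pi\varphi^{-1}$ detects $\varphi(K)$. Using coordinate projections, we conclude that no subspace of a finite power of $X$ is detected.

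The identity detects $M=Z\oplus Z\oplus X$, so some $\pi$ detects $Z$. By the preceding paragraph, the ideal
$$I'=\{H\le Z:\pi(H)\in I\}$$
contains every $Z_F$ and no open subspace. By Lemma 7.1(2), any two definable subspaces of $Z$ outside $I'$ contain a common open subspace. Hence $Z$ is $I'$-uniform. By Lemma 3.1, $\pi(Z)$ is $I$-uniform, a contradiction.

By Fact 2.1, the definable category generated by $\operatorname{Hom}_k(M,k)$ satisfies Theorem A. ∎

## 8. Proof of Theorem B

A nonzero module is *uniform* if any two of its nonzero submodules have nonzero intersection. The following lemma uses classical arguments on Goldie dimension, due to Shock [12] for polynomial extensions and Bit-David and Robson [1] for finite extensions.

**Lemma 8.1.** *Let $E$ be an algebra over a field $k$, and let $N$ be an $E$-module with no uniform submodule. For every field extension $K/k$, the $(E\otimes K)$-module $N\otimes K$ has no uniform submodule.*

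*Proof.* A cyclic submodule is defined over a finitely generated extension of $k$, and uniformity descends to that extension. By induction, it suffices to treat finite extensions and the case $K=k(x)$. Suppose that $U\le N\otimes K$ is uniform.

*Finite extensions.* Let $c_1,\dots,c_d$ be a basis of $K/k$. Every $K$-line is finite-dimensional over $k$. So Zorn's lemma gives an $E$-submodule $Y\le U$ maximal among those containing no nonzero $K$-subspace.

Every larger $E$-submodule contains a nonzero $(E\otimes K)$-submodule. Hence $U/Y$ is uniform over $E$. The map $v\mapsto(c_jv+Y)_j$ embeds $U$ in $(U/Y)^d$.

A nonzero submodule of a finite direct sum has a nonzero submodule that embeds in one summand. So $U$ has a uniform $E$-submodule. Since $U\le N^d$, so does $N$, a contradiction.

*The case $K=k(x)$.* Choose a nonzero $f\in U\cap N[x]$ with the fewest nonzero coefficients. Let $a$ be its leading coefficient. By minimality, $ea=0$ implies $ef=0$ for $e\in E$. It follows that every nonzero element of $E[x]ef$ has its leading coefficient in $Eea$.

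Since $Ea$ is not uniform, there are nonzero $e_1a,e_2a$ with $Ee_1a\cap Ee_2a=0$. Then $E[x]e_1f\cap E[x]e_2f=0$. Clearing denominators contradicts the uniformity of $U$. ∎

Now let $R$ be a countably generated algebra over a field $K$. One implication of Theorem B is Ziegler's. For the other, suppose the pp lattice has no width. This condition is left–right symmetric, so it suffices to construct a superdecomposable pure-injective right module.

Choose a countable basis of $R$ containing $1$. Let $k\subseteq K$ be a countable subfield containing the structure constants and the coefficients of countably many formulas witnessing undefined width. Then $R=R_0\otimes_kK$ for a countable algebra $R_0$.

By restriction and extension of scalars, an implication between $R_0$-formulas holds in all $R_0$-modules exactly when it holds in all $R$-modules. So the pp lattice of $R_0$ has no width.

Let $M$ be the direct sum of countably many copies of each finitely presented left $R_0$-module, and put $E=\operatorname{End}_{R_0}(M)$. By the theory of free realisations [9, §1.2], $L(M)$ is the full pp lattice of $R_0$, and the pp-definable subgroups of $M^n$ are exactly its cyclic $E$-submodules.

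Ziegler's countable theorem and Fact 2.1 give a proper ideal $I_0$ of $L(M)$ with no uniform element. Put $W=\bigcup I_0$. By cyclicity, a member of $L(M)$ belongs to $I_0$ exactly when it is contained in $W$. Thus $M/W$ is a nonzero $E$-module with no uniform submodule.

Consider the $R$-module $M_K=M\otimes_kK$. Its pp-definable subgroups are $(E\otimes K)$-submodules. Conversely, every cyclic $(E\otimes K)$-submodule is pp-definable. Indeed, if $a=\sum_{j=1}^na_j\otimes c_j$ and $E(a_1,\dots,a_n)=\varphi(M)$, then
$$(E\otimes K)a=\Bigl\{\sum_jc_jx_j:(x_1,\dots,x_n)\in\varphi(M_K)\Bigr\}.$$

Let $I=\{H\in L(M_K):H\le W\otimes K\}$, which is a proper ideal. Take $H\in L(M_K)\setminus I$. By Lemma 8.1, the image of $H$ in $(M/W)\otimes K$ contains two nonzero cyclic submodules with zero intersection. Lift their generators to $H$, and let $C,D\le H$ be the cyclic submodules that the lifts generate.

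Then $C,D\in L(M_K)\setminus I$, and $(C+J)\cap(D+J)\in I$ for every $J\in I$. So there is no $I$-uniform element. Fact 2.1 now gives a superdecomposable pure-injective right $R$-module. ∎

## References

1. J. Bit-David and J. C. Robson, *Normalizing extensions I*, in Ring Theory, Antwerp 1980, Lecture Notes in Math. 825, Springer, 1980.
2. I. Chakir, *Chains conditions in algebraic lattices*, arXiv:1609.07167. Chapter 3 is joint work with M. Pouzet, published in Order 24 (2007).
3. P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, Cambridge University Press, 2006.
4. P. C. Eklof and A. H. Mekler, *Almost Free Modules*, revised edition, North-Holland, 2002.
5. R. Göbel and S. L. Wallutis, *An algebraic version of the strong black box*, Algebra Discrete Math. (2003).
6. L. Gregory, *Dimensions on lattice ordered abelian groups and model theory of modules over Prüfer domains*, arXiv:2202.08339.
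7. R. Harland and M. Prest, *Modules with irrational slope over tubular algebras*, arXiv:1302.6763.
8. G. Pastuszak, *On wild algebras and super-decomposable pure-injective modules*, arXiv:1909.12636.
9. M. Prest, *Purity, Spectra and Localisation*, Cambridge University Press, 2009.
10. G. Puninski, *How to construct a "concrete" superdecomposable pure-injective module over a string algebra*, J. Pure Appl. Algebra 212 (2008).
11. S. Sardar, *Super-decomposable pure-injective modules over some Jacobian algebras*, arXiv:2603.04387.
12. R. C. Shock, *Polynomial rings over finite dimensional rings*, Pacific J. Math. 42 (1972).
13. M. Ziegler, *Model theory of modules*, Ann. Pure Appl. Logic 26 (1984), 149–213.
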